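\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbf{F}_*}
\newcommand{\bs}{\mathbf{s}^*}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\dimH}{\dim_H}

\title{Hyperbolic Sets of Dimension Greater than One\\ for the Universal Area-Preserving Map\\ Associated with Period Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

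\begin{abstract}
Let $F_*$ be the Eckmann--Koch--Wittwer fixed point of period-doubling renormalization for area-preserving maps. Gaidashev and Johnson found a horseshoe $\cC_G$ for the third iterate $G$ of every map near $F_*$, and placed its Hausdorff dimension between $0.00013\,e^{-7499}$ and $0.7673$. We prove that
$$0.54<\dimH\cC_G<0.7 .$$
They asked whether this dimension is constant on a class such as the infinitely renormalizable maps. We show that on this class it has no critical points.

We also show that $F_*$, all nearby maps and all infinitely renormalizable maps have hyperbolic sets of dimension greater than $1.02$. The same bound holds for the set of points whose forward and backward $F_*$-orbits accumulate both at the origin and at infinity. The proofs start from published computer-assisted bounds and require no further computer assistance.
\end{abstract}

\section{Introduction}

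Period-doubling cascades in families of area-preserving maps accumulate at a rate $8.721\ldots$ which does not depend on the family. Collet, Eckmann and Koch \cite{CEK} attributed this to a hyperbolic fixed point $F_*$ of the operator
$$F\mapsto\Lambda^{-1}\circ F\circ F\circ\Lambda,\qquad \Lambda(x,u)=(\lambda x,\mu u).$$
Eckmann, Koch and Wittwer \cite{EKW} proved with a computer that such a fixed point exists.

The study of the hyperbolic dynamics of $F_*$ began with the paper \cite{GJ1} of Gaidashev and Johnson. They constructed heteroclinic connections between saddles on consecutive scales. They also constructed a horseshoe $\cC_G$ for $G=F^3$, for all $F$ near $F_*$, and proved
\begin{equation}\label{old}
\varepsilon\le\dimH\cC_G\le0.7673,\qquad \varepsilon\approx0.00013\,e^{-7499}.
\end{equation}
Later work has mostly concerned the non-hyperbolic dynamics. Infinitely renormalizable maps have an invariant Cantor set with zero Lyapunov exponents \cite{GJ2}, and any two of these sets are $C^{1+\alpha}$ conjugate \cite{GJM}. Johnson \cite{J} excluded elliptic islands of period less than $20$. He quotes \eqref{old} unchanged, and we know of no later improvement.

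In this paper we sharpen both sides of \eqref{old} and construct hyperbolic sets whose dimension exceeds one. We also show that the horseshoe, unlike the Cantor set, is not rigid. The large sets come from the self-similarity of $F_*$: we give a symbolic description of orbits which move up and down through the renormalization scales, and add up the contributions of all scales.

Several ingredients come from earlier work. The explicit enclosure of $F_*$ is due to Gaidashev \cite{G}. That $F_*$ is nearly H\'enon-like was observed in \cite{GK}, and quadratic coordinate changes like ours appear in \cite{GJ3}. Coding orbits by the branches of a second-order recurrence is familiar from the anti-integrable limit \cite{AA}, and the link between hyperbolicity and Jacobi matrices from \cite{AMB}. Our bound on expansion is an auxiliary function argument, in the spirit of \cite{OG}. Oscillating sets of large dimension have been obtained from large horseshoes in celestial mechanics \cite{GoKa}.

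Sections 2 and 3 contain the results we quote and a description of the domain of $F_*$. The main theorems are stated in Section 4. In Section 5 we reduce the dynamics to an explicit recurrence, in Section 6 we solve it along prescribed itineraries, and in Section 7 we bound the expansion. Sections 8, 9 and 10 contain the proofs of the main theorems.

\section{Renormalization for area-preserving reversible maps}

Subscripts on functions of two variables denote partial derivatives. A real function $s$ with $s_1(x,y)=s_1(y,x)\ne0$ generates a reversible area-preserving map
$$F:(x,-s(y,x))\mapsto(y,s(x,y)).$$
Its orbits correspond to the sequences satisfying $s(x_{i-1},x_i)+s(x_{i+1},x_i)=0$. The generating function of $\Lambda^{-1}F^2\Lambda$ is
\begin{equation}\label{ren}
\cR[s](x,y)=\mu^{-1}s(z(x,y),\lambda y),\qquad s(\lambda x,z)+s(\lambda y,z)=0 .
\end{equation}
The scalings are fixed by $z(1,0)=1$ and $\mu=z_1(1,0)$. This choice preserves the normalization $s(1,0)=0$, $s_1(1,0)=1$. For $s=\sum c_{ij}(x-\beta)^i(y-\beta)^j$ we write $\|s\|_{\beta,\rho}=\sum|c_{ij}|\rho^{i+j}$.

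\begin{theorem}[\cite{EKW}; see {\cite[Section 2]{GJ1}}]
There is a ball $\bs$ of radius $6\cdot10^{-7}$ in the norm $\|\cdot\|_{0.5,1.6}$ on which $\cR$ is analytic and which contains a normalized fixed point $s^*$. Its scalings satisfy $-0.24887681\le\lambda_*\le-0.24887376$ and $0.0611<\mu_*<0.0612$. The fixed point is hyperbolic, with two expanding eigenvalues.
\end{theorem}

Let $\bF$ be the set of maps generated by the real $s\in\bs$, and let $F_*$ be generated by $s^*$. Let $\bW\subset\bs$ be the local stable manifold of $s^*$ in the space of normalized functions. Its elements are called \emph{infinitely renormalizable}. It has codimension two, and
\begin{equation}\label{tangent}
T_s\bW=(D\cR[s])^{-1}\,T_{\cR[s]}\bW .
\end{equation}

For $s\in\bs$ put $\hat s=-s/s^*(0,0)$. Let $q$ be the polynomial in Table \ref{tq}. Up to rounding, it is the negative of the polynomial $s_0$ of \cite[Section 5]{G}.

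\begin{table}[ht]\centering\small
\begin{tabular}{c|rrrrrrr}
&$1$&$x$&$x^2$&$x^3$&$x^4$&$x^5$&$x^6$\\\hline
$1$&$-1000000$&$1027619.565$&$-29366.372$&$1876.587$&$-140.668$&$11.866$&$-1.069$\\
$y$&$242962.370$&$-58732.744$&$5937.102$&$-609.333$&$64.696$&$-7.028$&$0.776$\\
$y^2$&$877647.506$&$5629.760$&$-913.999$&$133.251$&$-18.403$&$2.464$&$-0.323$\\
$y^3$&$1467.917$&$-562.673$&$129.392$&$-24.537$&$4.186$&$-0.668$&$0.102$
\end{tabular}
\caption{The coefficients of $10^6q(x,y)$.}\label{tq}
\end{table}

\begin{theorem}[{\cite[Section 2]{G}}]\label{encl}
The fixed point satisfies $\|\hat s^*-q\|_{0,1.75}\le0.00369$.
\end{theorem}

\begin{remark}
This bound rests on a second computer-assisted construction of the fixed point \cite{GJ3}. Following \cite{G,GJM}, we regard the two constructions as giving the same $s^*$. The authors of \cite{GJ3} note that the two enclosures differ by a tiny amount on common bi-disks, but that they do not prove exact coincidence. All our main theorems rely on Theorem \ref{encl} as stated.
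\end{remark}

The horseshoe of \cite{GJ1} lies in two rhombi $\Delta_0',\Delta_1'$. They satisfy
\begin{equation}\label{rhombi}
\begin{aligned}
\Delta_0'&\subset\{|u|\le0.78\min(x-0.5392,\ 0.8012-x)\},\\
\Delta_1'&\subset\{-0.5402\le x\le-0.3434,\ |u|\le0.0866\}.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Section 10]{GJ1}}]\label{horse}
Let $F\in\bF$ and $G=F^3$. The maximal $G$-invariant set $\cC_G$ in $\Delta_0'\cup\Delta_1'$ is hyperbolic, and itineraries conjugate it to the full shift on two symbols. It contains a fixed point $p_0\approx(0.5776,0)$ of $F$. There is a Riemannian norm in which $DG$ expands unstable vectors by a factor between $6.091$ and $26.892$. On unstable vectors over $\Delta_1'$ this norm lies between $|dx|$ and $1.005|dx|$.
\end{theorem}

We use the following facts about such horseshoes \cite{MM,Ma,Ru}. Let $\varphi$ be the logarithm of the unstable expansion. Then $\dimH\cC_G=2d$, where $d$ is the zero of the pressure of $-d\varphi$. This pressure is the exponential growth rate of the sum of $|\text{unstable multiplier}|^{-d}$ over the fixed points of $G^n$. As a H\"older function on the shift, $\varphi$ depends smoothly on $s$. Hence so does $d$, and
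\begin{equation}\label{ddot}
\dot d=-d\int\dot\varphi\,d\nu\Big/\int\varphi\,d\nu ,
\end{equation}
where the equilibrium state $\nu$ has full support.

These facts and Theorem \ref{horse} already give $\dimH\cC_G\ge2\log2/\log26.892>0.42$, without Theorem \ref{encl}.

\section{The domain of $F_*$}

The difference $e=\hat s^*-q$ vanishes at $(0,0)$. So for $|x|,|y|\le r<1.75$,
\begin{equation}\label{eb}
|e|\le0.00369\,\frac r{1.75},\qquad |e_1|,|e_2|\le0.00369\max_{n\ge1}\frac{nr^{n-1}}{1.75^n}.
\end{equation}
In particular $0.971<\hat s_1^*(1,0)<0.977$, and hence $1.023<-s^*(0,0)<1.030$.

For $s\in\bs$ and $|x-0.5|,|y-0.5|\le1.2$, the function $\hat s-\hat s^*$ and its first derivatives are smaller than $2\cdot10^{-6}$. Put $I=(-0.7,1.45)$. Table \ref{tq} gives $\hat s_1>0.77$ on $I^2$. Consequently the scaling $\lambda$ of any $s\in\bs$ is within $10^{-5}$ of $\lambda_*$. Define two complex disks
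$$\cK_0=\{|y+0.125|\le0.4\},\qquad \cK_1=\{|y-1|\le0.3\},\qquad \cK=\cK_0\cup\cK_1 .$$
Multiplication by $\lambda$ maps $\{|x-0.5|\le1.6\}$ into the interior of $\cK_0$.

\begin{lemma}\label{mid}
For $s\in\bs$ and $x',y'\in\cK_0$, the function $z\mapsto s(x',z)+s(y',z)$ has exactly one zero in $\cK_1$. It is simple and lies in the interior.
\end{lemma}

\begin{proof}
On $\partial\cK_1$ we have $|q(-0.125,z)-2(z-1)|<0.083$, and $|q_1|<1.16$ on $\cK_0\times\cK_1$. Thus
$$|\hat s(x',z)-2(z-1)|<0.083+0.464+0.004<0.6=|2(z-1)|$$
on $\partial\cK_1$, and likewise for $y'$. Apply Rouch\'e's theorem.
\end{proof}

This zero is the function $z$ of \eqref{ren}, and it is real for real arguments. Let $\cD=\{(x,-s^*(y,x)):x,y\in I\}$. By the lemma, $\Lambda_*\cD$ and $F_*\Lambda_*\cD$ are contained in $\cD$, and $F_*^2\Lambda_*=\Lambda_*F_*$ on $\cD$. For $\ell\in\mathbb Z$ set
$$F_\ell=\Lambda_*^\ell F_*\Lambda_*^{-\ell}\quad\text{on }\Lambda_*^\ell\cD .$$
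Then $F_{\ell+1}=F_\ell^2$ on $\Lambda_*^{\ell+1}\cD$. We call an application of $F_\ell$ a \emph{step of level} $\ell$, and assign it the duration $2^\ell$. The maps $F_{-m}^{2^m}$, $m\ge0$, extend one another. As in \cite{GJ1}, we write $F_*$ also for this continuation.

\section{Statement of the main results}

The first theorem replaces \eqref{old}, for the same maps and the same horseshoe.

\begin{mainthm}\label{M1}
For every $F\in\bF$ the horseshoe of $G=F^3$ satisfies
$$0.54<\dimH\cC_G<0.7 .$$
\end{mainthm}

The second shows that there are much larger hyperbolic sets.

\begin{mainthm}\label{M2}
\begin{itemize}
\item[1)] Every map in some neighbourhood of $F_*$ has a compact invariant hyperbolic set of Hausdorff dimension greater than $1.02$.
\item[2)] Every infinitely renormalizable map has such sets meeting any given neighbourhood of the origin.
\item[3)] The set of points $p$ whose full $F_*$-orbit is defined and satisfies
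$$\liminf|F_*^n(p)|=0,\qquad\limsup|F_*^n(p)|=\infty,$$
both as $n\to+\infty$ and as $n\to-\infty$, has Hausdorff dimension greater than $1.02$.
\end{itemize}
\end{mainthm}

Part 3) strengthens part 4) of \cite[Main Theorem 1]{GJ1}, where the oscillating point depends on the two scales between which it is required to travel. The third theorem answers, for infinitely renormalizable maps, the question in the concluding section of \cite{GJ1}.

\begin{mainthm}\label{M3}
The smooth function $s\mapsto\dimH\cC_G$ has no critical points on $\bW$. In particular, every open subset of $\bW$ contains maps whose horseshoes have different dimensions, and so are not bi-Lipschitz equivalent.
\end{mainthm}

\section{An explicit recurrence}

Introduce the coordinate $x=g(X)=\frac12+X+X^2/40$, and put
$$\sigma(X,Y)=1.02656\,g'(Y)\,\hat s(g(X),g(Y)).$$
Then $\sigma_1$ is symmetric, and $\sigma(X,Y)$ is $g'(Y)s(g(X),g(Y))$ times a constant in $(0.99,1.01)$. Orbits correspond to solutions of
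\begin{equation}\label{rec}
\cE_i:=\sigma(X_{i-1},X_i)+\sigma(X_{i+1},X_i)=0 .
\end{equation}
Define
$$P(X)=-0.34+2.2336X+1.98X^2+0.1864X^3+0.006X^4 .$$
On $[-1.22,0.9]$ both $P$ and $P'$ are convex, and $P$ has its minimum near $-0.616$.

Call a pair $(X,Y)$ \emph{inner} if $|X|,|Y|\le0.56$. Call it \emph{outer} if one entry is in $[-0.63,0.63]$ and the other in $[-1.22,0.9]$.

\begin{lemma}\label{model}
For $s\in\bs$ write $\sigma(X,Y)=X+\frac12P(Y)+E(X,Y)$. Then $|E|\le\eta_0$ and $|E_1|,|E_2|\le\eta_1$, where
$$(\eta_0,\eta_1)=(0.0033,\,0.006)\ \text{ for inner pairs},\qquad(\eta_0,\eta_1)=(0.007,\,0.011)\ \text{ for outer pairs}.$$
\end{lemma}

\begin{proof}
First replace $\hat s$ by $q$ and expand. The absolute values of the coefficients of $10^6E$ are at most
$$\begin{array}{c|rrrrrr}
&1&Y&Y^2&Y^3&Y^4&Y^5\\\hline
1&15&16&103&6&15&36\\
X&2&48&489&101&45&3\\
X^2&13&3314&253&44&10&1\\
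X^3&185&181&33&9&2&1\\
X^4&4&12&4&2&1&1
\end{array}$$
The omitted monomials and $\hat s-\hat s^*$ together contribute less than $5\cdot10^{-5}$ to $E$, $E_1$ and $E_2$. We evaluate the majorant above, and \eqref{eb}, at the corners of three regions. In the last two, one entry is in $[-0.63,0.63]$.
$$\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{\text{majorant}}&\multicolumn{2}{c}{\text{from \eqref{eb}}}\\
&E&E_1,E_2&E&E_1,E_2\\\hline
\text{inner}&0.00085&0.0027&0.00238&0.0030\\
\text{other entry in }[-1.22,0.63]&0.0043&0.0075&0.0026&0.0032\\
\text{other entry in }[0.63,0.9]&0.0024&0.0052&0.0033&0.0053
\end{array}$$
Adding the contributions proves the lemma.
\end{proof}

Thus
\begin{equation}\label{approx}
|\cE_i-(X_{i-1}+X_{i+1}+P(X_i))|\le0.0066,\quad0.0103\quad\text{or}\quad0.014,
\end{equation}
according as two, one or none of the pairs containing $X_i$ are treated as inner.

In the coordinate $X$ the scaling $\lambda_*$ becomes the decreasing map $\tau(X)=g^{-1}(\lambda_*g(X))$. Direct evaluation gives
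\begin{equation}\label{tau}
\begin{gathered}
\tau[0.13,0.46]\subset[-0.755,-0.668],\qquad\tau^{-1}[-0.87,-0.67]\subset[0.137,0.891],\\
\tau(-1.22)<-0.33,\qquad0.259<|\tau'|<0.272\ \text{ on }[0.13,0.891].
\end{gathered}
\end{equation}

\section{Orbits with prescribed itineraries}

\subsection{Itineraries}

An itinerary is a sequence of \emph{pieces} separated by single \emph{negative sites}. The sites inside a piece are called \emph{positive}. The names refer to the sign of $P'$. Each negative site has a level in $\mathbb Z$. There are three kinds of pieces.

\begin{itemize}
\item The \emph{run} $\sR_k$, for $k=1,2$ or $k\ge4$, has $k$ sites and does not change the level.
\item The \emph{descent} $\sD$ has two sites $m,t$, in this order. It leads from a negative site $\zeta$ of level $\ell$, its \emph{coarse end}, to a negative site $\zeta'$ of level $\ell+1$, its \emph{fine end}.
\item The \emph{ascent} $\sA$ is $\sD$ read backwards.
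\end{itemize}

We use the same letter for a site and its value. At every site we impose \eqref{rec}, with one modification in $\sD$ and $\sA$: the neighbours of $m$ are taken to be $\zeta$ and $\tau(t)$, and those of $t$ to be $\tau^{-1}(\zeta)$ and $\zeta'$.

An itinerary is \emph{admissible} if it is a bi-infinite sequence of runs of length at least $2$, in which consecutive runs $\sR_k$, $\sR_{k'}$ are separated by one of five \emph{junctions}:
\begin{equation}\label{junc}
\emptyset,\qquad\sR_1,\qquad\sD\ \ (k\ge4,\ k'\ne5),\qquad\sA\ \ (k\ne5,\ k'\ge4),\qquad\sD\sA\ \ (k,k'\ge4).
\end{equation}
These rules are invariant under reversal.

Each site is given an interval, its \emph{box}. A negative site has the box
\begin{itemize}
\item $[-0.94,-0.67]$ if it is next to $\sR_1$;
\item $[-0.87,-0.67]$ if it is a coarse end;
\item $[-1.22,-0.9]$ if it is a fine end;
\item $[-1.22,-0.67]$ otherwise.
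\end{itemize}
The boxes of the positive sites are in Table \ref{tbox}, where the sites of a run are numbered from the nearer end. Pairs inside a run are inner. We treat all other pairs as outer.

\begin{table}[ht]\centering\small
\begin{tabular}{ll|c|rr}
piece&site&box&left test&right test\\\hline
$\sR_1,\sD,\sA$&$1$ or $m$&$[0.5,\,0.63]$&$-0.042$&$0.020$\\
$\sD,\sA$&$t$&$[0.13,\,0.46]$&$-0.024$&$0.041$\\\hline
$\sR_2$&1&$[0.2,\,0.44]$&$-0.042$&$0.022$\\\hline
$\sR_4$&1&$[0.32,\,0.52]$&$-0.016$&$0.033$\\
&2&$[-0.13,\,0.07]$&$-0.0073$&$0.016$\\\hline
$\sR_5$&1&$[0.365,\,0.555]$&$-0.021$&$0.021$\\
&2&$[-0.3,\,-0.1]$&none&$0.021$\\
&3&$[0.2,\,0.327]$&$-0.012$&$0.0086$\\\hline
$\sR_k$, $k\ge6$&1&$[0.34,\,0.555]$&$-0.024$&$0.021$\\
&2&$[-0.3,\,-0.01]$&$-0.011$&$0.0078$\\
&3&$[0.03,\,0.27]$&$-0.011$&$0.0081$\\
&$\ge4$&$[-0.103,\,0.27]$&$-0.0092$&$0.2$
\end{tabular}
\caption{The left test is an upper bound for $X_{i-1}+X_{i+1}+P(X_i)$ when $X_i$ is the left endpoint of its box and all other sites are in their boxes. The right test is a lower bound at the right endpoint.}\label{tbox}
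\end{table}

\subsection{Existence}

\begin{lemma}\label{exist}
Let $s=s^*$. For every admissible itinerary the equations have a solution with all sites in their boxes.
\end{lemma}

\begin{proof}
Map the product of the boxes to itself as follows. Replace $X_i$ by the point of its box nearest to $X_i-\cE_i$ at a positive site, and nearest to $X_i+\cE_i$ at a negative site. The Schauder--Tychonoff theorem gives a fixed point. There, at a positive site, $\cE_i>0$ forces $X_i$ to be the left endpoint and $\cE_i<0$ forces the right endpoint. At a negative site the endpoints are interchanged. We show that all $\cE_i$ vanish.

\emph{Step 1.} Each test in Table \ref{tbox} exceeds in absolute value the relevant error in \eqref{approx}. So $\cE_i=0$ at all positive sites, except that $\cE_i>0$ and $X_i=-0.3$ remains possible at site 2 of $\sR_5$.

\emph{Step 2.} Suppose that this happens. The value at site 1 then exceeds $-P(-0.3)-0.327-0.0066>0.503$. By the equation at site 1, the adjacent negative site $\zeta$ satisfies
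$$\zeta\le0.0103+0.3-P(0.503)<-0.998 .$$
By \eqref{junc}, $\zeta$ is not a fine end, so its other neighbour exceeds $0.3$. Indeed, in $\sR_2$ the equation gives $P\ge0.998-0.44-0.0103>P(0.3)$, and in the other cases this is clear from the boxes. Hence at $\zeta$
$$\cE\ge0.503+0.3+P(-0.998)-0.014>0 .$$
This forces $\zeta$ to be a right endpoint, a contradiction.

\emph{Step 3.} Let a negative site be at an endpoint $X$ of its box. The equations at its two neighbours, together with the boxes and \eqref{tau}, bound these neighbours as follows.
$$\begin{array}{l|cc|r}
\text{endpoint }X&\multicolumn{2}{c|}{\text{neighbours}}&X_{i-1}+X_{i+1}+P(X)\\\hline
-1.22&>0.235&>0.235&>0.026\\
-0.94\ (\text{next to }\sR_1)&>0.566&>0.292&>0.017\\
-0.87\ (\text{coarse end})&>0.55&>0.375&>0.021\\
-0.9\ (\text{fine end})&<0.375&<0.485&<-0.018\\
-0.67&<0.573&<0.41&<-0.019
\end{array}$$
For example, in the third row $P(m)\ge0.87+0.668-0.014>P(0.55)$.

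Only the bound $0.41$ for the end $\beta$ of a run with $k\ge4$ needs more than one substitution. First, $P(\beta)\le0.67+0.3+0.0103$ gives $\beta<0.425$. The equation at site 2 then shows that its value exceeds $-0.24$. Finally $P(\beta)\le0.9203$ gives $\beta<0.41$.

All entries in the last column exceed $0.014$ in absolute value. So $\cE_i>0$ at left endpoints and $\cE_i<0$ at right endpoints. Therefore $\cE_i=0$ at negative sites as well.
\end{proof}

A solution defines an orbit, made of steps of various levels. Along a run of level $\ell$, the values $g(X_i)$ are the abscissae of an $F_\ell$-orbit, rescaled by $\Lambda_*^{-\ell}$. In a descent from level $\ell$ we have $g(m)\in\cK_1$. By Lemma \ref{mid}, the equation at $m$ therefore says that $g(m)=z(g(\tau^{-1}\zeta),g(t))$. By \eqref{ren}, the two steps $\zeta\to m\to\tau(t)$ of level $\ell$ coincide with the single step $\tau^{-1}(\zeta)\to t$ of level $\ell+1$. The equation at $t$ continues this orbit to $\zeta'$. Ascents are symmetric.

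\begin{lemma}\label{read}
The orbit and the level of a negative site determine the piece which follows it, and the piece which precedes it.
\end{lemma}

\begin{proof}
Let the site have level $\ell$. Let $X_j$ be the coordinate, rescaled to level $\ell$, of the point reached after time $j2^\ell$.

If the next piece is $\sR_1$ or $\sD$, then $X_2<-0.66$. Otherwise $X_2\ge-0.3$. After $\sR_1$ comes a longer run, so $X_4\ge-0.3$. For $\sD$ we have $X_4=\tau(\zeta')<-0.33$ by \eqref{tau}.

In the remaining cases let $j\geq1$ be the first index with $X_j<-0.3$. For $\sR_k$ we have $j=k+1$ and $X_j\ge-1.22$. For $\sA$ we have $j=3$, and $\tau(X_3)\ge-0.3$ is site 2 of the next run. Hence $X_3<-1.22$ by \eqref{tau}. The statement about the preceding piece follows by reversal.
\end{proof}

\section{Expansion tools}

This section applies to any solution lying in the boxes. If there are no pieces $\sD$ or $\sA$, then $s\in\bs$ may be arbitrary.

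For a solution $dX_i$ of the linearized equations put $r_i=-dX_{i+1}/dX_i$. Then
\begin{equation}\label{jac}
b_ir_i+\frac{b_{i-1}}{r_{i-1}}=a_i,\qquad b_i=\sigma_1(X_i,X_{i+1}),\quad a_i=\sigma_2(X_{i-1},X_i)+\sigma_2(X_{i+1},X_i).
\end{equation}
By Lemma \ref{model}, $|b_i-1|\le\eta_1$, and $|a_i-P'(X_i)|$ is at most the sum of the two relevant constants $\eta_1$. In $\sD$ and $\sA$, the ratios $r_m$ and $r_t$ refer to the modified neighbours.

\subsection{An invariant cone}

\begin{lemma}\label{cone}
Suppose that $r\le-0.2$ or $r=\infty$ at a negative site. Then the ratios in the following piece are positive, and the last one lies in $[1,11]$. At the next negative site, $r\in[-3,-0.24]$. In a run with $k\ge4$, whose sites are now numbered $1,\dots,k$,
\begin{equation}\label{super}
r_i>h_{i+1}/h_i\quad(1\le i<k),\qquad h_i=1.2-X_i .
\end{equation}
\end{lemma}

\begin{proof}
At negative sites $0.153\le-a\le1.84$. So the claim about the next negative site follows from the claim about the last ratio, by \eqref{jac}. Let $r_0$ be the initial ratio.

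In $\sR_1$ we have $4.33\le a\le4.98$, which gives $4.28\le r\le10.2$. In a longer run $a_1>3.03$, so $r_1>3$. For $\sR_2$ this gives $2<r_2<5$.

Let $k\ge4$. Then $r_1>3>h_2/h_1$. For $1<i<k$ we have $X_i\in[-0.3,0.327]$, and $h_{i-1}+h_{i+1}\le2.4066+P(X_i)$ by \eqref{approx}. The function
$$(P'(X)-0.012)(1.2-X)-1.006\,(2.4066+P(X))$$
is concave on this interval and exceeds $0.04$ at both ends. So $a_ih_i>b_{i-1}h_{i-1}+b_ih_{i+1}$, and \eqref{super} follows by induction. In particular $r_{k-1}\geq0.43$. Since $3.54\le a_k\le4.63$, we get $1<r_k<5$.

In $\sD$ we have $|r_0|r_m\ge(0.2\cdot4.33+0.989)/1.011>1.83$. The ratio entering the equation at $t$ is $|r_0|r_m\,\tau'(\tau^{-1}\zeta)/\tau'(t)>1.7$. Since $2.73\le a_t\le4.2$, we get $2<r_t<5$.

In $\sA$ we have $r_t>2.7$, so $-0.4<d\tau(t)/d\zeta<0$ by \eqref{tau}. Let $b$ be the coefficient of the pair $(m,\zeta)$. The linearized equation at $m$ gives
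\begin{equation}\label{rtilde}
4.287<\tilde r:=a_m/b\le r_m<9 .
\end{equation}
This is the last ratio of $\sA$.
\end{proof}

\subsection{The cost of a piece}

Define the \emph{costs} $c_k=c(\sR_k)$ and $c(\sD)$, $c(\sA)$ by
\begin{equation}\label{costs}
\begin{gathered}
c_1=1.462,\quad c_2=3.333,\quad c_4=4.342,\quad c_5=4.487,\\
c_k=5.763+0.743(k-6)\ \ (k\ge6),\qquad c(\sD)=c(\sA)=2.6 .
\end{gathered}
\end{equation}
A \emph{word} is a finite part of an admissible itinerary which begins and ends at negative sites. It is \emph{closed} if these sites have the same level. Its cost $c(w)$ is the sum of the costs of its pieces.

\begin{lemma}\label{cost}
Let $w$ be a closed word. The passage along $w$, written in the coordinates $(X_0,X_1)$ at its two ends, has a derivative whose norm and inverse norm are at most $Ce^{c(w)}$. Here $C$ is an absolute constant. A periodic solution with period word $w$ has unstable multiplier at most $e^{c(w)}$ in absolute value.
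\end{lemma}

\begin{proof}
We give each site a weight $\gamma>0$ and a multiplier $\omega$. Negative sites have $(\gamma,\omega)=(0.7,1.3)$. The values at positive sites are in Table \ref{tcert}.

\emph{Step 1: one pair.} Consider consecutive sites with weights $\gamma,\gamma'$. Use the upper signs if both are positive, and the lower signs otherwise. Put
$$S=\sqrt{1\pm4(1-\eta_1)(1\mp\eta_1)\gamma\gamma'},\qquad\kappa=\log\frac{1+S}{2(1-\eta_1)\sqrt{\gamma\gamma'}}-S .$$
We claim that the ratios described in Lemma \ref{cone} satisfy
\begin{equation}\label{bond}
\log|r|\le\kappa+\tfrac12\log(\gamma'/\gamma)+b\,\big(\gamma|r|\pm\gamma'/|r|\big).
\end{equation}
Set $\alpha=(1-\eta_1)\gamma$ and $\beta=(1\mp\eta_1)\gamma'$. The function $\log\rho-\alpha\rho\mp\beta/\rho$ has a local maximum at $\rho=(1+S)/2\alpha$, with value $\kappa+\frac12\log(\gamma'/\gamma)$. For the upper sign this maximum is global.

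For the lower sign, the function first decreases, then increases to this maximum, then decreases. In our cases $\alpha\beta\le0.172$, and Lemma \ref{cone} gives $|r|\ge0.8\beta$. The value at $0.8\beta$ is below the local maximum. Indeed, after subtracting $\log\beta$, the two values for $\alpha\beta=0.172$ are less than $0.9$ and greater than $0.95$, and the gap widens as $\alpha\beta$ decreases. This proves \eqref{bond}.

\begin{table}[ht]\centering\small
\begin{tabular}{ll|rr|rr|c|c}
piece&site&$\gamma$&$\omega$&$\Phi$&$B$&$\Phi_0$&$B$ of the middle pair\\\hline
$\sR_1$&1&0.16&$-0.4$&$-0.084$&0.247&0.526&\\\hline
$\sR_2$&1&0.235&$-0.06$&0.480&0.116&0.868&$0.405$\\\hline
$\sR_4$&1&0.235&$-0.31$&0.282&0.118&0.611&\\
&2&0.7&1&1.908&$-0.233$&&$-1.030$\\\hline
$\sR_5$&1&0.245&$-0.86$&$-0.152$&0.110&0.143&\\
&2&0.95&3.4&3.389&$-0.453$&&\\
&3&0.56&$-1.33$&0.597&$-1.092$&&\\\hline
$\sR_k$, $k\ge6$&1&0.235&$-0.4$&0.202&0.119&0.526&\\
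&2&0.75&1.4&2.163&$-0.275$&&\\
&3&0.636&0.57&1.592&$-1.008$&&$-0.875$\\
&$\ge4$&0.636&0.57&1.618&$-0.875$&&$-0.875$\\\hline
$\sD,\sA$&$m$&0.19&$-0.09$&0.295&0.184&0.791&\\
&$t$&0.235&$-0.06$&0.479&0.116&0.868&
\end{tabular}
\caption{Weights, multipliers, and upper bounds for $\Phi$, $B$ and $\Phi_0$. The column $B$ refers to the pair joining the site to its neighbour nearer the end of the piece. The column $\Phi_0$ refers to the adjacent negative site.}\label{tcert}
\end{table}

\emph{Step 2: runs.} Sum \eqref{bond} along the word. The terms $\frac12\log(\gamma'/\gamma)$ telescope. By \eqref{jac} and the signs in Lemma \ref{cone}, the last terms combine into $\sum\gamma_i|a_i|$, apart from boundary terms. Now subtract $\sum\omega_i\cE_i=0$ and apply Lemma \ref{model}. The result is a bound for $\sum\log|r_i|$ by a sum of three kinds of terms.

Each pair contributes
$$B=\kappa+\eta_1(\gamma+\gamma')+\eta_0(|\omega|+|\omega'|).$$
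Each positive site contributes
$$\Phi=\max\big[\gamma_iP'(X)-\omega_iP(X)-(\omega_{i-1}+\omega_{i+1})X\big].$$
Each negative site contributes, for each of its two neighbours,
$$\Phi_0=\max\big[\tfrac12(-0.7P'(X)-1.3P(X))-\omega X\big],$$
where $\omega$ is the multiplier of that neighbour. The maxima are taken over the boxes.

The function in $\Phi$ is convex when $\omega_i<0$, so it is enough to evaluate it at the endpoints. The other functions are concave. For the rows of Table \ref{tcert} with $\omega>0$, in order, the maxima are near $-0.048$, $-0.135$, $-0.070$, at the endpoint $0.03$, and near $0.067$. For $\Phi_0$ and the five types of runs they are near $-0.932$, $-1.084$, $-0.971$, $-0.736$ and $-0.932$. At a coarse end the maximum is at the endpoint $-0.87$.

Adding the entries of the table gives the costs of the runs:
\begin{align*}
c_1&=2(0.526+0.247)-0.084,\\
c_2&=2(0.868+0.116+0.480)+0.405,\\
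c_4&=2(0.611+0.118+0.282-0.233+1.908)-1.030,\\
c_5&=2(0.143+0.110-0.152-0.453+3.389-1.092)+0.597,\\
c_6&=2(0.526+0.119+0.202-0.275+2.163-1.008+1.592)-0.875 .
\end{align*}
Each further site adds $1.618-0.875=0.743$.

\emph{Step 3: descents and ascents.} The growth of $|dX|$ is $|r_0|\,r_m\,r_t/|\tau'(t)|$ across $\sD$, and $|r_0|\,r_t\,|\tau'(\tau^{-1}\zeta)|$ across $\sA$. We use \eqref{bond} for the two pairs containing a negative site.

For $r_m$ in $\sD$ and $r_t$ in $\sA$ we use instead
$$\log r\le b\gamma r-\log(0.989\gamma)-1 .$$
In $\sD$ the ratio entering the equation at $t$ is positive, so $br_t\le a_t$. In $\sA$ we apply \eqref{bond} to the number $\tilde r$ of \eqref{rtilde} in place of $r_m$. Since $\tilde r\le r_m$, the terms belonging to the next negative site are still at most $0.7|a|$. Since $\tilde r$ is not a factor of the growth, we may subtract $\log4.287$ from the resulting bound.

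In the functions $\Phi$ at $m$ and $t$, only the multiplier $1.3$ of the adjacent negative site occurs. The modified neighbours contribute separately
$$0.09\,\tau(t)+0.06\,\tau^{-1}(\zeta)<-0.0066,$$
and their errors contribute
$$0.011(0.19+0.235)+0.007(0.09+0.06)<0.0058 .$$
The six entries $\Phi$, $B$, $\Phi_0$ for $m$ and $t$ add up to $2.733$. The terms $\frac12\log(\gamma'/\gamma)$ in $\sD$ and in $\sA$ cancel each other. So a descent and an ascent together contribute at most
$$2\cdot2.733-\log(0.989^2\cdot0.19\cdot0.235)-2-\log4.287+\log\frac{0.272}{0.259}<5.2 .$$
A closed word has equally many of each.

\emph{Step 4: boundary terms.} For a periodic solution the unstable direction lies in the invariant cone of Lemma \ref{cone}, and there are no boundary terms. For a general closed word the boundary terms are uniformly bounded above when $-1\le r_0\le-0.2$. Such vectors span the plane, and the final ratio is bounded. This gives the bound on the norm. The passage preserves the area form $b_0\,dX_0\wedge dX_1$, so the inverse has comparable norm.
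\end{proof}

\section{Hausdorff dimension of the horseshoe for $G$}

\begin{lemma}\label{inbox}
Let $F\in\bF$. A periodic orbit in $\cC_G$ other than $p_0$ is a solution lying in the boxes. Its itinerary consists of runs $\sR_k$ with $k\equiv2\pmod3$, and every periodic sequence of such runs occurs. Its negative sites lie in $[-1.07,-0.86]$, and the ends of its runs lie in $[0.25,0.55]$.
\end{lemma}

\begin{proof}
At a point $(g(X_0),u)$ we have $|\sigma(X_{\pm1},X_0)|\le1.01g'(X_0)|u|$. We use \eqref{rhombi}, Lemma \ref{model} and the monotonicity of $\sigma$ in its first argument.

On $\Delta_1'$ we obtain $X_0\in[-1.07,-0.86]$ and $X_{\pm1}\in[0.25,0.55]$. On $\Delta_0'$ we have $X_0\in[0.039,0.3]$, and $|\sigma|$ is at most $0.82$ times the distance from $X_0$ to the ends of this interval. There $P'/2>1.19$, so the extreme bounds for $X_{\pm1}$ occur at the ends. This gives $X_{\pm1}\in[-0.26,0.13]$.

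Declare the visits to $\Delta_1'$ negative. Then $n$ consecutive visits to $\Delta_0'$ produce a run of length $3n+2$. We now substitute the bounds just found into \eqref{approx}.

The sites of $\sR_2$ are below $0.39$, and therefore above $0.28$. In longer runs, site 1 is above $0.35$, and therefore site 2 is below $-0.01$. For $k\ge8$, the sites numbered $4$ or more are above $-0.05$, and therefore the visits to $\Delta_0'$ are below $0.25$.

For $k=5$ we alternate the equations. Sites 1 and 3 are above $0.39$ and $0.14$, so site 2 is below $-0.08$. Then sites 1 and 3 are above $0.41$ and $0.18$, so site 2 is below $-0.12$. Finally site 3 is above $0.2$. All sites are thus in their boxes.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M1}]
By \eqref{costs},
$$\sum_{k=2,5,8,\dots}e^{-0.27c_k}>0.406+0.297+0.312>1 .$$
Choose $k_0$ so that the partial sum $\theta$ over $k\le k_0$ exceeds $1$. The periodic sequences made of $n$ such runs have $G$-periods between $n$ and $k_0n$. By Lemmas \ref{cost} and \ref{inbox}, their multipliers raised to the power $-0.27$ add up, in absolute value, to at least $\theta^n$. So the pressure of $-0.27\varphi$ is positive, and $\dimH\cC_G>0.54$.

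For the upper bound, consider on a periodic orbit a step of $G$ from $\Delta_1'$ to $\Delta_1'$. This is a passage through $\sR_2$. Its initial negative site $\zeta$ is below $-0.93$. Otherwise \eqref{approx} would put its neighbours below $0.35$ and $0.48$, whereas $0.83+P(-0.93)<-0.014$.

So $-a>0.962$ at $\zeta$. The preceding ratio lies in $(0,4.66)$, and hence $|r_0|>1.16$. The sites of $\sR_2$ exceed $0.28$, so $a_1,a_2>3.369$. By \eqref{jac},
$$|r_0|r_1r_2=\frac{|r_0|(a_1a_2-b_1^2)+a_2b_0}{b_1b_2}>15 .$$
On $[-1.07,-0.86]$ the derivative $g'$ varies by a factor less than $1.012$. So this step expands by more than $14.5$ in the norm of Theorem \ref{horse}. All other steps expand by at least $6.091$.

The pressure of $-0.35\varphi$ is therefore at most the logarithm of the spectral radius of
$$\begin{pmatrix}\alpha&\alpha\\\alpha&\beta\end{pmatrix},\qquad\alpha=6.091^{-0.35}<0.5314,\quad\beta=14.5^{-0.35}<0.3923 .$$
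Since $(1-\alpha)(1-\beta)>0.284>\alpha^2$, this radius is less than $1$. Hence $\dimH\cC_G<0.7$.
\end{proof}

\section{Large hyperbolic sets and oscillating orbits}

We consider words which begin with $\sR_2$, end with a junction, and may be followed by $\sR_2$. Such words can be concatenated freely. Let $C$ be the constant of Lemma \ref{cost}.

\begin{lemma}\label{count}
There are a number $\chi$ and a finite family $\cW$ of such words, all closed and with the same number of junctions, for which $c(w)\le\chi$ on $\cW$ and
$$\#\cW>L^{0.51},\qquad L=2Ce^\chi .$$
\end{lemma}

\begin{proof}
By \eqref{costs}, the weights $e^{-0.51c}$ are bounded below as follows:
$$\begin{array}{c|c|c|c|c|c}
\sR_1&\sR_2&\sR_4&\sR_5&\text{sum over }6\le k\le k_0&\sD,\sA\\\hline
0.474&0.182&0.109&0.101&0.167&0.265
\end{array}$$
Here $k_0$ is sufficiently large. Choose positive numbers $w_k\le e^{-0.51c_k}$ realizing these bounds exactly. For $k,k'\in\{2,4,5,\dots,k_0\}$, let $M_{kk'}$ be $\sqrt{w_kw_{k'}}$ times the sum of the weights of the junctions which \eqref{junc} allows between $\sR_k$ and $\sR_{k'}$. The junction $\emptyset$ has weight $1$, and $\sD\sA$ has weight $0.265^2$.

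The matrix $M$ is symmetric and has positive entries. We have
$$\sum w_k=0.559,\qquad\sum_{k\ge4}w_k=0.377,\qquad\sum_{k\ne5}w_k=0.458 .$$
So the Rayleigh quotient of $M$ at the vector $(\sqrt{w_k})$ is
$$0.559\cdot1.474+\frac{2\cdot0.265\cdot0.377\cdot0.458+(0.265\cdot0.377)^2}{0.559}>1.005 .$$
By the Perron--Frobenius theorem, the words with $n$ junctions have total weight at least $(M^n)_{22}\ge\mathrm{const}\cdot1.005^n$.

Their change of level lies in $[-n,n]$. So for some $j$, those with change $j$ carry at least the fraction $1/(2n+1)$ of this weight. By reversal, those with change $-j$ have the same total weight. Concatenating the two kinds gives closed words with $2n$ junctions and total weight at least $\mathrm{const}\cdot1.005^{2n}/n^2$.

The costs of these words are $O(n)$. Hence for some $\chi$, the number of them with cost in $(\chi-1,\chi]$ is at least $\mathrm{const}\cdot e^{0.51\chi}\,1.005^{2n}/n^3$. Take $n$ large.
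\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M2}]
Fix a starting level so large that the words of $\cW$ visit only non-negative levels. The passage $H_w$ along $w\in\cW$ is then an iterate of $F_*|\cD$. We use the coordinates $(X_0,X_1)$ at the starting level.

Let $\Omega_w$ be the compact set of initial points of solutions along $w\sR_2$ which lie in the boxes. By Lemma \ref{read} the sets $\Omega_w$ are pairwise disjoint, and so are the sets $H_w(\Omega_w)$. By Lemma \ref{cost} there is $\delta>0$ with the following properties. Both families are $2\delta$-separated, and the maps $H_w^{\pm1}$ are $L$-Lipschitz on the $\delta$-balls centred in the corresponding sets.

\emph{Part 1).} Let $K_0$ be the set of initial points of all solutions in the boxes with itinerary in $\cW^{\mathbb Z}$. It is compact. By Lemma \ref{exist}, the itinerary map $\pi:K_0\to\cW^{\mathbb Z}$ is onto.

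If $|p-p'|<\delta L^{-j}$, then by induction $\pi(p)$ and $\pi(p')$ agree in all positions $|i|\le j$. So $\pi$ is Lipschitz for the metric $L^{-\min\{|i|:\,w_i\ne w_i'\}}$. In this metric $\cW^{\mathbb Z}$ has dimension $2\log\#\cW/\log L$. Therefore
\begin{equation}\label{dim}
\dimH K_0\ge\frac{2\log\#\cW}{\log L}>1.02 .
\end{equation}

The maps $H_w$ define a homeomorphism of $K_0$. They preserve area, and by Lemma \ref{cone} they map a cone strictly into itself. By the cone criterion, $K_0$ is hyperbolic for this homeomorphism. The return times are bounded, so the $F_*$-orbit $K$ of $K_0$ is a compact hyperbolic set in $\cD$.

A map sufficiently $C^1$-close to $F_*$ has a hyperbolic set conjugate to $K$ by a homeomorphism close to the identity \cite[Section 18.2]{KH}. The separation and Lipschitz bounds persist, with a smaller $\delta$ and an arbitrarily small increase of $L$. Hence so does the strict inequality in \eqref{dim}.

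\emph{Part 2).} If $s\in\bW$, then part 1) applies to $\cR^n[s]$ for all large $n$. The map generated by $\cR^n[s]$ is conjugate to a restriction of $F^{2^n}$ by a linear map whose norm tends to zero. Take the $F$-orbit of the rescaled hyperbolic set.

\emph{Part 3).} For each large $m$ choose a closed word $e_m$ as follows. It descends to level $m$, then ascends to level $-m$, and then returns to the starting level. This is possible because \eqref{junc} allows both $\sR_4\sD\sR_4$ and $\sR_4\sA\sR_4$. At level $-m$ it contains a run of length greater than $2^m$. We adjust this length so that the total duration of $e_m$ is an integer.

The passage along $e_m$ is then an iterate of the continued map $F_*$. At some integer time the orbit lies in $\Lambda_*^m\cD$. At another integer time it is in the long run, where $|x|\ge0.2|\lambda_*|^{-m}$.

In each sequence of $\cW^{\mathbb Z}$, insert $e_m$ after the positions $\pm n_m$, for a fixed increasing sequence $n_m$. By Lemma \ref{exist} all the resulting itineraries are realized. Let $\mathcal O$ be the set of their initial points. Every point of $\mathcal O$ has the limit behaviour required in part 3).

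The passage along $e_m$ and its inverse are Lipschitz, with some constant $L_m$, on balls of some radius $\delta_m$. These numbers do not depend on the sequence $n_m$. Given $\epsilon>0$, let $n_m$ grow so fast that
$$\prod_{n_m\le j+1}\max(L_m,1)\max(\delta_m^{-1},1)\le e^{\epsilon j}\quad\text{for all }j\ge0 .$$
The induction of part 1) now shows that the map $\mathcal O\to\cW^{\mathbb Z}$ which forgets the insertions is Lipschitz, once $L$ is replaced by $Le^\epsilon$ in the metric. This map is onto. For small $\epsilon$ we obtain $\dimH\mathcal O>1.02$.
\end{proof}

\section{Dependence of the dimension on the map}

Renormalization sees a perturbation $v(y)$ of $s$ only through its values on $\cK$, whereas the horseshoe also visits the gap between the two disks. Fix $s\in\bW$. We consider real polynomials $v=v(y)$ with $v(0)=0$. Adding such a polynomial to $s$ preserves the symmetry of $s_1$ and the normalization. A dot denotes the derivative in the direction $v$.

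\begin{lemma}\label{local}
There is a constant $C'$ such that $\|D\cR[s]v\|_{0.5,1.6}\le C'\sup_{\cK}|v|$.
\end{lemma}

\begin{proof}
Differentiating the definition of $\cR$ gives
\begin{gather*}
\dot\lambda=-\frac{2v(1)}{s_1(\lambda,1)},\qquad
\dot z=-\frac{2v(z)+\dot\lambda\,(xs_1(\lambda x,z)+ys_1(\lambda y,z))}{s_2(\lambda x,z)+s_2(\lambda y,z)},\qquad\dot\mu=\dot z_1(1,0),\\
\mu\,D\cR[s]v=v(\lambda y)+s_1(z,\lambda y)\dot z+s_2(z,\lambda y)\dot\lambda y-\dot\mu\,\cR[s].
\end{gather*}
By Lemma \ref{mid}, on a bi-disk of radius slightly greater than $1.6$ we have $\lambda y\in\cK_0$ and $z\in\cK_1$, and the denominator of $\dot z$ does not vanish. Cauchy's estimates give the claim.
\end{proof}

\begin{lemma}\label{move}
There are polynomials $v$ as above for which $\sup_\cK|v|$ is arbitrarily small while $|\dot d|$ stays bounded away from zero.
\end{lemma}

\begin{proof}
Along the $F$-orbit of a point of $\cC_G$, let $r_i$ and $r_i^s$ be the ratios of the unstable and the stable direction. By Lemmas \ref{cone} and \ref{inbox}, reversal, and the density of periodic points, they are bounded away from $0$ and $\infty$. We may take $\varphi=\log|r_0r_1r_2|$. Put
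$$\Gamma_i=\frac1{b_i(r_i-r_i^s)} .$$
By hyperbolicity this is a continuous function on the horseshoe, with no zeros.

Both ratios satisfy \eqref{jac}. This gives $\Gamma_{i+1}=r_ir_i^s\Gamma_i$, and therefore $b_i(\Gamma_i-\Gamma_{i+1}/r_i^2)=1/r_i$. Differentiate \eqref{jac}, multiply by $\Gamma_i$ and use the invariance of $\nu$. We obtain
\begin{equation}\label{green}
\int\dot\varphi\,d\nu=\sum_{i=0}^2\int\Gamma_i\,\big(\dot a_i-\dot b_ir_i-\dot b_{i-1}/r_{i-1}\big)\,d\nu .
\end{equation}

Suppose that $x_i=g(X_i)\in[0.45,0.65]$. On a periodic orbit other than $p_0$, Lemma \ref{inbox} shows that $i$ is a site of a run and not one of its ends. Applying \eqref{super} to the orbit and to its reversal gives
$$0<r_i^s<h_{i+1}/h_i<r_i .$$
So $\Gamma_i>0$. By continuity this holds on the whole horseshoe, whenever $x_i\in[0.45,0.65]$.

Let $\Pi$ be the projection of $\cC_G\cup F\cC_G\cup F^2\cC_G$ to the $x$-axis. It is compact, and it is nowhere dense because its dimension is less than one. Choose an interval $J\subset[0.45,0.65]$ which contains the abscissa of $p_0$ and whose endpoints are not in $\Pi$. It is disjoint from $\cK$.

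Given $\epsilon>0$, cover $\Pi\cap J$ by finitely many disjoint closed intervals $[y_j,y_j']\subset J$ of length less than $\epsilon$. Consider the function equal to $y-y_j$ near $[y_j,y_j']$, and to $0$ near $\cK\cup(\Pi\setminus J)$. It is holomorphic near a compact set with connected complement. Approximate it by Runge's theorem, symmetrize, and subtract the value at $0\in\cK$. This gives a real polynomial $v$ with $v(0)=0$ and
$$|v|\le2\epsilon\ \text{ on }\cK\cup\Pi,\qquad|v'-\mathbf 1_J|\le\epsilon\ \text{ on }\Pi .$$

The variation $\dot X_i$ of an orbit is the bounded solution of the linearized recurrence with a forcing term of size $O(\epsilon)$. By hyperbolicity, $\dot X_i=O(\epsilon)$. Hence
$$\dot b_i=O(\epsilon),\qquad\dot a_i=\alpha\,g'(X_i)^2\,\mathbf 1_J(x_i)+O(\epsilon),$$
with a constant $\alpha>0$. Since $\nu$ has full support, \eqref{green} tends to a positive limit as $\epsilon\to0$. Now apply \eqref{ddot}.
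\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M3}]
By \eqref{tangent}, $T_s\bW$ is the common kernel of two functionals $f_1\circ D\cR[s]$ and $f_2\circ D\cR[s]$, with $f_1,f_2$ bounded. If the derivative of $d$ vanished on $T_s\bW$, it would be a linear combination of them. Lemma \ref{local} would then give $|\dot d|\le\mathrm{const}\cdot\sup_\cK|v|$ for all our polynomials $v$. This contradicts Lemma \ref{move}.
\end{proof}

\section{Concluding remarks}

The natural remaining problem is to find the supremum of the dimensions of the hyperbolic sets of $F_*$, and in particular to decide whether it equals $2$. We have not solved it. The number $1.02$ is not sharp, since our itineraries omit many orbits and the costs \eqref{costs} are overestimates. The areas of the covers computed in \cite{J} fall by a factor of about $1.5$ each time the mesh is halved. This suggests a dimension near $1.4$ for the maximal invariant set.

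Our results give no upper bound for that set. They leave open Johnson's conjectures that it has zero area and that $F_*$ has no elliptic islands \cite{J}. Whether $F_*$ has a homoclinic tangency is also left open.

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, \emph{Physica D} 43 (1990), 199--219.

\bibitem{AMB} S. Aubry, R. S. MacKay, C. Baesens, Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models, \emph{Physica D} 56 (1992), 123--134.

\bibitem{CEK} P. Collet, J.-P. Eckmann, H. Koch, On universality for area-preserving maps of the plane, \emph{Physica D} 3 (1981), 457--467.

\bibitem{EKW} J.-P. Eckmann, H. Koch, P. Wittwer, A computer-assisted proof of universality for area-preserving maps, \emph{Mem. Amer. Math. Soc.} 47 (1984), 1--121.

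\bibitem{G} D. Gaidashev, Period doubling renormalization for area-preserving maps and mild computer assistance in contraction mapping principle, \emph{Internat. J. Bifur. Chaos} 21 (2011); arXiv:1009.0625.

\bibitem{GJ1} D. Gaidashev, T. Johnson, Dynamics of the universal area-preserving map associated with period doubling: hyperbolic sets, \emph{Nonlinearity} 22 (2009), 2487--2520; arXiv:0905.1390.

\bibitem{GJ2} D. Gaidashev, T. Johnson, Dynamics of the universal area-preserving map associated with period doubling: stable sets, \emph{J. Mod. Dyn.} 3 (2009); arXiv:0905.4527.

\bibitem{GJ3} D. Gaidashev, T. Johnson, Spectral properties of renormalization for area-preserving maps, \emph{Discrete Contin. Dyn. Syst.} 36 (2016); arXiv:1412.5900.

\bibitem{GJM} D. Gaidashev, T. Johnson, M. Martens, Rigidity for infinitely renormalizable area-preserving maps, \emph{Duke Math. J.} 165 (2016); arXiv:1205.0826.

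\bibitem{GK} D. Gaidashev, H. Koch, Period doubling in area-preserving maps: an associated one-dimensional problem, \emph{Ergodic Theory Dynam. Systems} 31 (2011); arXiv:0811.2588.

\bibitem{GoKa} A. Gorodetski, V. Kaloshin, On the Hausdorff dimension of oscillatory motions in three-body problems, arXiv:2610.25750.

\bibitem{J} T. Johnson, No elliptic islands for the universal area-preserving map, \emph{Nonlinearity} 24 (2011); arXiv:1012.2409.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Ma} R. Ma\~n\'e, The Hausdorff dimension of horseshoes of diffeomorphisms of surfaces, \emph{Bol. Soc. Brasil. Mat.} 20 (1990), 1--24.

\bibitem{MM} H. McCluskey, A. Manning, Hausdorff dimension for horseshoes, \emph{Ergodic Theory Dynam. Systems} 3 (1983), 251--260.

\bibitem{OG} H. Oeri, D. Goluskin, Convex computation of maximal Lyapunov exponents, \emph{Nonlinearity} 36 (2023).

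\bibitem{Ru} D. Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley, 1978.

\end{thebibliography}

\end{document}
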